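\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Tr{\mathop{\rm Tr}}
\def\Re{\mathop{\rm Re}}
\def\half{{\textstyle{1\over2}}}
\def\xb{\bar x}
\def\cM{{\cal M}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The MSSM Higgs Mass Bound:\\ Arbitrary Flavor Structure and Arbitrary Phases}\\[0.8cm]
{\bf Abstract}
\end{center}

\begin{quote}
An upper bound on the lightest Higgs mass is derived for the minimal supersymmetric Standard Model (MSSM) with arbitrary sfermion mass matrices, trilinear couplings and CP-violating phases. At one loop in the Yukawa couplings, the maximal-mixing formula, evaluated at the mass of the heaviest up-type squark, is shown to hold as an inequality throughout this parameter space. No expansion in the electroweak scale is made, and the constant in the bound is optimal. A second bound involves only the combination of soft terms that renormalizes the Higgs mass parameter. Finally, it is shown that sufficiently small higher-order corrections leave the maximum at degenerate top-squarks that do not mix with the other generations.
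\end{quote}

\section{Motivation for a General Higgs Mass Bound}

Low-energy supersymmetry makes few predictions that survive our ignorance of the mechanism of supersymmetry breaking. One of them is a light Higgs boson. The tree-level inequality $m_h\le m_Z|\cos2\beta|$ of the MSSM holds for all values of the soft terms. Radiative corrections raise this limit considerably \cite{early}, and they bring the soft terms back into the problem. In Haber's review \cite{Haber}, the corrected bound [eq.~(2) there] is given for heavy, degenerate and unmixed top-squarks, and refined computations are quoted as giving about 125~GeV for a top-squark mass of 1~TeV. One would like a bound that, like the tree-level one, needs no assumption about the pattern of the soft terms.

A familiar special case shows what to aim for. If the top-squarks have a common soft mass $m\gg m_t$ and a mixing parameter $X_t$, the leading correction is \cite{early,mixing}
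\begin{equation}\label{familiar}
\delta m_h^2=\frac{3g^2m_t^4}{8\pi^2m_W^2}\left[\ln\frac{m^2}{m_t^2}+\xi-\frac{\xi^2}{12}\right],\qquad \xi=\frac{|X_t|^2}{m^2}\,.
\end{equation}
The mixing term is at most 3, a value reached at $\xi=6$ (``maximal mixing''). The calculation has since been extended to three loops and supplemented by resummation \cite{threeloop,review}. Upper limits on $m_h$ are obtained by evaluating such formulae near maximal mixing, or by scanning over flavor-conserving soft terms \cite{Arbey}.

However, the soft terms of the up-type squarks contain 36 real parameters, and flavor mixing affects $m_h$ already at one loop \cite{flavor}. Kowalska found enhancements of up to 13--14~GeV \cite{Kowalska}, and two-loop flavor effects can amount to several GeV \cite{Goodsell}. The work closest to ours is that of Brignole \cite{Brignole}, who located the extrema with respect to three stop--scharm trilinear couplings, for diagonal mass matrices and at lowest order in the electroweak scale. He showed that maximal mixing is the maximum when all the masses are equal. He also showed that flavor-violating points {\it exceed} it once the charm-squarks are more than about three times heavier than the top-squarks. Thus the mixing term is not bounded by 3, and it cannot be estimated separately from the logarithm. One-loop formulae for general soft terms are available \cite{general}, but to our knowledge their global maximum has not been determined.

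That maximum is found here. The bounds are stated in section~2 and proved in section~3. Higher-order corrections are treated in section~4, and the limitations of the results are collected in section~5.

\section{The Light Higgs Mass in the General MSSM}

Choose the phases of the Higgs fields such that the vacuum expectation values are real, and consider the ray
\[
H_u^0=\phi\sin\beta\,,\qquad H_d^0=\phi\cos\beta\,,\qquad w\equiv\phi^2\,.
\]
The electroweak vacuum lies at $w_0=2m_W^2/g^2$. We work in the usual Yukawa approximation, in which the electroweak gauge couplings are kept at tree level and dropped inside loops. The $6\times6$ sfermion squared-mass matrix of each sector $f=u,d,e$ is then
\begin{equation}\label{massmatrix}
\cM^2(\phi)=\begin{pmatrix}m_L^2+\phi^2\,Y^\dagger Y&\phi X^\dagger\\ \phi X&m_R^2+\phi^2\,YY^\dagger\end{pmatrix}
\equiv S_0+\phi B_0+\phi^2C_0\,.
\end{equation}
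Here $m_L^2$ and $m_R^2$ are arbitrary hermitian matrices, and $X$ is an arbitrary complex matrix. In the up sector, $m_L^2=m_Q^2$, $m_R^2=m_U^2$, $Y=\lambda_u\sin\beta$ and $X=a_u\sin\beta-\mu^*\lambda_u\cos\beta$, where $\lambda_u$ and $a_u$ are the Yukawa and soft trilinear matrices. In the other sectors, $\sin\beta$ and $\cos\beta$ are interchanged. The singular values $y_i$ of $Y$ give the fermion masses, $m_i^2=y_i^2w_0$. Our only assumption on the spectrum is that $\cM^2$ is positive definite in the vacuum. Its largest eigenvalue there is denoted by $M_f^2$.

Each sector contributes
\begin{equation}\label{CW}
V_f=\frac{N_f}{32\pi^2}\Big[F(w)-2\sum_iU(y_i^2w)\Big],\qquad F=\Tr U(\cM^2)\,,
\end{equation}
to the effective potential $V$, where $U(s)=s^2[\ln(s/Q^2)-\frac32]$, $N_u=N_d=3$ and $N_e=1$. The other one-loop terms are field-independent in this approximation. We define $m_h^2$ as the smallest eigenvalue of the neutral Higgs squared-mass matrix derived from $V$, with the Goldstone mode removed. The state $h$ need not be a CP eigenstate.

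\begin{theorem}
For all soft terms, all values of $\mu$ and $\tan\beta$, and all masses of the other Higgs bosons,
\begin{equation}\label{main}
m_h^2<m_Z^2\cos^22\beta+\frac{g^2}{8\pi^2m_W^2}\sum_{f=u,d,e}N_f\sum_{i\in f}m_i^4\left[\ln\frac{M_f^2}{m_i^2}+3\right].
\end{equation}
The constant $3$ cannot be lowered.
\end{theorem}

No hierarchy between $m_t$ and the squark masses is assumed. If the matrices in eq.~(\ref{massmatrix}) split into blocks in flavor space, the proof applies to each block separately. In particular, for flavor-conserving soft terms the mass that accompanies $m_t$ is that of the heavier top-squark.

Eq.~(\ref{main}) is consistent with the flavor-violating maxima of \cite{Brignole}. For a scharm-to-stop mass ratio of 4, the mixing term found there is 3.4, whereas eq.~(\ref{main}) allows $3+\ln16$. The theorem says that no such gain can match the effect of raising the top-squark masses to the heaviest squark mass.

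If some squarks are very heavy and mix only weakly with the top-squarks, a different bound is more useful. Keep only the top Yukawa coupling, $Y={\rm diag}(0,0,y_t)$, and define
\begin{equation}\label{Tdef}
T=(m_Q^2)_{33}+(m_U^2)_{33}+\Tr(X^\dagger X)/y_t^2\,.
\end{equation}
By eq.~(\ref{CW}), the up-type squarks contribute $3y_t^2T/8\pi^2$ to the derivative of the Higgs squared-mass parameter with respect to $\ln Q$. Thus $T$ is the usual leading-logarithmic measure of the fine-tuning due to these particles.

\begin{theorem}
If $y_t$ is the only nonzero Yukawa coupling, then for all soft terms,
\begin{equation}\label{natural}
m_h^2<m_Z^2\cos^22\beta+\frac{3g^2m_t^4}{8\pi^2m_W^2}\left[\ln\frac{T+2m_t^2}{m_t^2}+1+\ln2\right].
\end{equation}
\end{theorem}

The minimization of $T$ at fixed $m_h$ has been studied for flavor-conserving soft terms \cite{Essig,Wymant}, and it was remarked in \cite{Brignole} that flavored trilinear couplings do not relieve the tuning. Eq.~(\ref{natural}) gives a quantitative version of this remark for all flavor structures. Its constant, $1.69$, is not claimed to be optimal. Eq.~(\ref{familiar}) has $T=(2+\xi)m^2$, and so corresponds to the constant $\xi-\xi^2/12-\ln(2+\xi)$. This equals $0.97$ at the optimum $\xi=2+\sqrt{10}$ found in \cite{Wymant}. Hence, for $T\gg m_t^2$, flavor mixing and mass splittings together can reduce the value of $T$ needed for a given $m_h$ by at most a factor $e^{0.72}\simeq2.1$.

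\section{Bounding the Sfermion Loop}

The first step is standard. The ray is orthogonal to the Goldstone direction, so $m_h^2$ cannot exceed the diagonal element of the squared-mass matrix along the ray. This element is $\half\partial_\phi^2V=2w_0\,\partial_w^2V$, since $\partial_wV=0$ in the vacuum. The tree-level potential contributes $m_Z^2\cos^22\beta$, and $U''(s)=2\ln(s/Q^2)$. Therefore
\begin{equation}\label{radial}
m_h^2\le m_Z^2\cos^22\beta+\sum_f\frac{N_fw_0}{8\pi^2}\Big[\half F''(w_0)-2\sum_iy_i^4\ln\frac{m_i^2}{Q^2}\Big].
\end{equation}
Each bracket is independent of $Q$, because $\Tr C_0^2=2\sum_iy_i^4$. We may thus choose $Q$ separately in each sector, and we use units in which $Q=1$.

For hermitian matrices $S>0$, $B$ and $C$, define
\begin{equation}
\Gamma(S,B,C)=\hbox{coefficient of $\psi^4$ in }\Tr U(S+\psi B+\psi^2C)\,.
\end{equation}
For $w_0\to0$, we have $\half F''=\Gamma(S_0,B_0,C_0)$. The case of finite $w_0$ can be brought to the same form with the following theorem of Hanselka \cite[Theorem~1]{Hanselka}, which implies the Helton--Vinnikov theorem \cite{HV}. {\it If a real polynomial $q(s,\psi)$ is monic in $s$ and has only real roots in $s$ for every real $\psi$, then $q=\det[s-A(\psi)]$ for some real symmetric matrix $A(\psi)$ with polynomial entries.}

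\begin{lemma}
There are real symmetric matrices $S$, $B$, $C$ such that $A(\psi)=S+\psi B+\psi^2C$ has the same characteristic polynomial as $\cM^2(\sqrt{w_0+\psi^2})$. The eigenvalues of $S$ are the sfermion squared-masses in the vacuum, the eigenvalues of $C$ are those of $C_0$, and $\half F''(w_0)=\Gamma(S,B,C)$.
\end{lemma}

\noindent{\it Proof.} Conjugation of $\cM^2$ by ${\rm diag}(1,-1)$ reverses the sign of $\phi$. Hence $\det(s-\cM^2)$ is a real polynomial in $s$ and $w$, and its roots are real for $w\ge0$. Substitute $w=w_0+\psi^2$ and apply Hanselka's theorem. The sum of the squares of the entries of $A(\psi)$ is $\Tr A^2=\Tr\cM^4$, which has degree at most 4 in $\psi$. So the entries have degree at most 2. The spectrum of $S$ follows from $\psi=0$, and that of $C$ from the limit of $A/\psi^2$ as $\psi\to\infty$. Finally, $\Tr U(A(\psi))=F(w_0+\psi^2)$. \hfill$\Box$

\medskip
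We next need a convenient form for $\Gamma$. Up to terms linear in $s$,
\[
U(s)=\int_0^\infty t\,dt\left[2\ln\frac{t+s}{t+1}-\frac{2(s-1)}{t+1}+\frac{(s-1)^2}{(t+1)^2}\right],
\]
as one checks by differentiating twice. Put $G=(t+S)^{-1}$ and $P=BGB$. Expansion of the logarithm gives
\begin{equation}\label{Gamma1}
\Gamma=\int_0^\infty t\,dt\,\Tr\left[\frac{C^2}{(t+1)^2}-GCGC+2\,GPGC-\half GPGP\right].
\end{equation}
For $S=1$ and $B^2=\xi C$, this is $(\xi-\xi^2/12)\Tr C^2$, in agreement with eq.~(\ref{familiar}).

One cannot simply complete the square in $P$, since the resulting integral diverges. We first use $\partial_t\Tr(GB)^4=-4\Tr(G^2PGP)$ and integrate by parts:
\[
\int_0^\infty t\,\Tr(GPGP)\,dt=2\int_0^\infty t^2\,\Tr(G^2PGP)\,dt\,.
\]
In a basis where $S={\rm diag}(s_i)$ and $G_i=(t+s_i)^{-1}$, eq.~(\ref{Gamma1}) becomes
\begin{equation}\label{Gamma2}
\Gamma=\sum_{ij}\Big\{L_{ij}|C_{ij}|^2+\int_0^\infty\! dt\,G_iG_j\Big[2t\Re(P_{ij}C_{ji})-\half t^2(G_i+G_j)|P_{ij}|^2\Big]\Big\},
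\end{equation}
where $L_{ij}=\int_0^\infty t\,[(t+1)^{-2}-G_iG_j]\,dt$. Both theorems will follow from this formula. The central step is a trace inequality.

\begin{lemma}
Let $0<S\le1$, $C\ge0$ and $B=B^\dagger$, and put $\Delta=1-S$. Then
\begin{equation}\label{trace}
\Gamma(S,B,C)\le3\Tr C^2-{\textstyle\frac3{10}}\Tr(C^2\Delta)\,.
\end{equation}
Moreover, $\Gamma=3\Tr C^2$ if and only if $\Delta C=0$ and $B^2=6C$.
\end{lemma}

\noindent{\it Proof.} Change variables to $x=1/(1+t)$ and write $\xb=1-x$. Then $P=x\widehat P$ with $\widehat P=B(1-x\Delta)^{-1}B$. The eigenvalues $\delta_i=1-s_i$ of $\Delta$ lie in $[0,1)$. For each pair $(i,j)$, define
\[
d=\half(\delta_i+\delta_j)\,,\qquad \eta=\half(\delta_i-\delta_j)\,,\qquad a=1-xd\,,
\]
\[
p=(1-x\delta_i)(1-x\delta_j)=a^2-x^2\eta^2\,,\qquad W=x\xb^2a/p^2\,.
\]
Note that $W\ge x\xb^2$. Eq.~(\ref{Gamma2}) now reads
\begin{equation}\label{Gamma3}
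\Gamma=\sum_{ij}\int_0^1dx\left[-\frac{\xb(1-p)}{xp}|C_{ij}|^2+\frac{2\xb}{p}\Re(\widehat P_{ij}C_{ji})-W|\widehat P_{ij}|^2\right].
\end{equation}

Let $\theta(x)=1-6x\xb$, which is the second derivative of $\half x^2\xb^2$. Two integrations by parts give
\[
\kappa(\delta)\equiv\int_0^1\frac{\xb\,\theta\,dx}{1-x\delta}=-\delta(1-\delta)\int_0^1\frac{x^2\xb^2\,dx}{(1-x\delta)^3}\le0\qquad(0\le\delta<1)\,.
\]
Since $C\ge0$, it follows that
\[
\int_0^1\xb\,\theta\,\Tr(\widehat PC)\,dx=\Tr[\kappa(\Delta)\,BCB]\le0\,.
\]
Subtracting twice this quantity can only increase the right-hand side of eq.~(\ref{Gamma3}). The subtraction replaces $\xb/p$ in the middle term by $z=\xb(1-\theta p)/p$. We now complete the square, and obtain
\begin{equation}\label{square}
\Gamma\le\sum_{ij}k_{ij}|C_{ij}|^2-\sum_{ij}\int_0^1W\Big|\widehat P_{ij}-\frac zW\,C_{ij}\Big|^2dx\,,
\end{equation}
where
\begin{equation}\label{kernel}
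k_{ij}=\int_0^1\frac{dx}x\left[\frac{(1-\theta p)^2}{a}-\frac{\xb(1-p)}{p}\right].
\end{equation}
The integral converges because $1-\theta p$ and $1-p$ vanish at $x=0$. The first sum in eq.~(\ref{square}) no longer involves $B$. It remains to bound $k_{ij}$, a function of two real variables.

Consider first $\eta=0$, so that $p=a^2$, and call the integral $k_0(d)$. Writing $1-\theta a^2=(1-a^2)+6x\xb a^2$ splits it into four elementary pieces:
\begin{align*}
\int_0^1\frac{(1-a^2)^2}{xa}\,dx&=-\ln(1-d)-d+\tfrac32d^2-\tfrac13d^3\,,\\
12\int_0^1\xb\,a(1-a^2)\,dx&=4d-3d^2+\tfrac35d^3\,,\\
36\int_0^1x\xb^2a^3\,dx&=3-\tfrac{18}5d+\tfrac95d^2-\tfrac{12}{35}d^3\,,\\
-\int_0^1\frac{\xb(1-a^2)}{xa^2}\,dx&=\ln(1-d)\,.
\end{align*}
The logarithms cancel in the sum, leaving
\begin{equation}\label{k0}
k_0(d)=3-\tfrac35d+\tfrac3{10}d^2-\tfrac8{105}d^3\le3-\tfrac3{10}d\,.
\end{equation}
For general $\eta$, we use
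\begin{align*}
(1-\theta p)^2-(1-\theta a^2)^2&=x^2\eta^2\,[2\theta-\theta^2(p+a^2)]\le2\theta x^2\eta^2\,,\\
\frac1p-\frac1{a^2}&=\frac{x^2\eta^2}{pa^2}\ge\frac{x^2\eta^2}{a^4}\,.
\end{align*}
Inserting these in eq.~(\ref{kernel}) and expanding in $d<1$ gives
\begin{align*}
k_{ij}-k_0(d)&\le\eta^2\int_0^1x\left(\frac{2\theta}a-\frac{\xb}{a^4}\right)dx\\
&=\eta^2\sum_{n=0}^\infty(n+1)\left[\frac{2n}{(n+2)(n+3)(n+4)}-\frac16\right]d^n\le0\,,
\end{align*}
since every coefficient of the series is negative. Thus $k_{ij}\le3-\frac3{10}d$. Because $\sum_{ij}|C_{ij}|^2d=\Tr(C^2\Delta)$, eq.~(\ref{trace}) follows.

Suppose that $\Gamma=3\Tr C^2$. Then $\Tr(C^2\Delta)=0$, so $\Delta C=0$. Consequently $C_{ij}\ne0$ only if $\delta_i=\delta_j=0$, and in that case $z/W=6$. The squares in eq.~(\ref{square}) must also vanish, so $\widehat P=6C$ for all $x$. At $x=0$ this is $B^2=6C$. Conversely, the two conditions imply $\Delta B^2\Delta=0$ and hence $\Delta B=0$. Eq.~(\ref{Gamma1}) then takes its value for $S=1$ and $\xi=6$. \hfill$\Box$

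\medskip
\noindent{\it Proof of Theorem 1.} Choose $Q=M_f$. The matrices of Lemma~1 satisfy $0<S\le1$, $C\ge0$ and $\Tr C^2=2\sum_iy_i^4$. Lemma~2 gives $\half F''(w_0)\le6\sum_iy_i^4$, and eq.~(\ref{radial}) becomes eq.~(\ref{main}) with $\le$ in place of $<$.

If equality held in a sector with $C\ne0$, then $\Delta C=0$ and $B^2=6C$. So $A(\psi)$ would have an eigenvalue $1+b\psi+c\psi^2$, with $b$ real and $b^2=6c>0$. The identity of characteristic polynomials in Lemma~1 extends to complex $\psi$. At $\psi=i\sqrt{w_0}$ it would give the hermitian matrix $\cM^2(0)$ a non-real eigenvalue. Hence the inequality is strict.

To see that the constant is optimal, take $m_L^2=m_R^2=m^2$ and $X=\sqrt6\,mY$, so that $B_0^2=6m^2C_0$. As $m^2/w_0\to\infty$, we have $M_f/m\to1$ and $\half F''(w_0)\to6\sum_iy_i^4$. Eq.~(\ref{radial}) itself is saturated when the other Higgs bosons decouple. \hfill$\Box$

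\medskip
\noindent{\it Proof of Theorem 2.} Sectors with $C=0$ have $\Gamma\le0$ by eq.~(\ref{Gamma1}), and may be dropped. In the up sector, the matrix $C$ of Lemma~1 is $y_t^2$ times a projector of rank two. Define $\bar s=\Tr(CS)/2y_t^2>0$ and $b=\Tr B^2/2y_t^2$. The coefficient of $\psi^2$ in the identity $\Tr A^2=\Tr\cM^4$ gives
\begin{equation}\label{sumrule}
2\bar s+b=T+2m_t^2\,.
\end{equation}

Put $s_{ij}=\half(s_i+s_j)$. Since $G_iG_j\ge(t+s_{ij})^{-2}$, we have $L_{ij}\le\ln s_{ij}$. Now split the integral in eq.~(\ref{Gamma2}) at some $t=\tau>0$. For $t<\tau$, completing the square bounds the integrand by
\[
\frac{2G_iG_j}{G_i+G_j}\,|C_{ij}|^2=\frac{|C_{ij}|^2}{t+s_{ij}}\,.
\]
For $t>\tau$, drop the negative term and use $2t\Tr(GPGC)\le2y_t^2\Tr B^2/t^2$, which follows from $C\le y_t^2$ and $G\le1/t$. The result is
\[
\Gamma\le\sum_{ij}|C_{ij}|^2\ln(\tau+s_{ij})+\frac{2y_t^2\Tr B^2}{\tau}\le2y_t^4\left[\ln(\tau+\bar s)+\frac{2b}\tau\right].
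\]
The last step uses the concavity of the logarithm, with $\sum|C_{ij}|^2=2y_t^4$ and $\sum|C_{ij}|^2s_{ij}=2y_t^4\bar s$. Choose $\tau=2b+3\bar s$. By eq.~(\ref{sumrule}), the bracket is less than $\ln[2(T+2m_t^2)]+1$. Eq.~(\ref{radial}) then yields eq.~(\ref{natural}). \hfill$\Box$

\section{Reducing the Parameter Freedom Beyond One Loop}

For heavy superpartners, $m_h$ is computed by matching the quartic coupling of the Standard Model, $V\supset\half\lambda w^2$, at a scale $Q=M$ and evolving it downward \cite{review}. The squark parameters enter through the matching condition. We now ask where its maximum lies once higher orders are included.

Keep only the top Yukawa coupling, and set the down-type and leptonic trilinear couplings to zero. Hold $\tan\beta$ fixed, together with all other heavy masses, which are taken to be of order $M$. Measure $m_Q^2$ and $m_U^2$ in units of $M^2$, and $X$ in units of $y_tM$. Let them range over the compact convex set
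\[
{\cal D}:\qquad\sigma\le m_Q^2\le1\,,\qquad\sigma\le m_U^2\le1\,,\qquad\|X\|\le K\,,
\]
where $0<\sigma<1$ and $K>\sqrt6$ are arbitrary but fixed. The matching condition has the form
\begin{equation}\label{matching}
\lambda(M)=\lambda_{\rm tree}+\frac{3y_t^4}{8\pi^2}\,(\gamma+\rho)\,,\qquad\gamma=\frac{\Gamma(S_0,B_0,C_0)}{2y_t^4}\,.
\end{equation}
The function $\rho$ contains the electroweak one-loop terms and the higher-loop terms, up to any fixed order.

By Lemma~2, $\gamma\le3$ on $\cal D$. Equality holds precisely on the set ${\cal D}_*$ on which
\[
(m_Q^2)_{33}=(m_U^2)_{33}=1\,,\qquad X={\rm diag}(0,0,X_{33})\,,\qquad|X_{33}|^2=6\,,
\]
and the $13$ and $23$ entries of the mass matrices vanish.

We need only general properties of $\rho$. It is built from zero-momentum loop integrals with positive heavy masses, and is therefore a smooth function on $\cal D$. It tends to zero, along with its derivatives, as $g_s^2$, $y_t^2$, $g^2/y_t^2$ and $g^{\prime2}/y_t^2$ tend to zero. It is also even under the ``top parity'' that reverses the sign of the superfields $Q_3$ and $U_3$. This parity conjugates $m_Q^2$, $m_U^2$ and $X$ by ${\rm diag}(1,1,-1)$.

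\begin{theorem}
There is an $\epsilon_0>0$, depending only on $\sigma$ and $K$, with the following property. Let $\rho$ be any smooth function, even under top parity, that is bounded on $\cal D$ by $\epsilon_0$ together with its first and second derivatives. Then at every point where $\gamma+\rho$ attains its maximum on $\cal D$, we have $(m_Q^2)_{33}=(m_U^2)_{33}=1$, and all entries of $m_Q^2$, $m_U^2$ and $X$ that connect the third generation to the first two vanish.
\end{theorem}

\noindent{\it Proof.} Label a point by $(n;u,\nu,\chi)$. Here $u$ consists of the two non-negative numbers $1-(m_Q^2)_{33}$ and $1-(m_U^2)_{33}$, whose sum is $|u|$. The parity-odd entries of the mass matrices form $\nu$, those of $X$ form $\chi$, and $n$ comprises all the rest. If the point lies in $\cal D$, so does $(n;0,0,0)$. Define $\omega=|u|+|\chi|^2$. Below, $c_1,c_2,\ldots$ are positive constants that depend only on $\sigma$ and $K$.

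Since $\Delta^2\le\Delta$, we have $|\nu|^2\le|u|$. A parity-even function $R$ has no Taylor terms linear in $\nu$ or $\chi$. Therefore
\begin{equation}\label{taylor}
|R(n;u,\nu,\chi)-R(n;0,0,0)|\le c_1\|R\|_2\,\omega\,,
\end{equation}
where $\|R\|_2$ bounds the derivatives in $(u,\nu,\chi)$ up to second order.

First let $n=n_*$ belong to a point of ${\cal D}_*$. Eq.~(\ref{trace}) gives
\begin{equation}\label{ugap}
3-\gamma\ge\tfrac3{20}|u|\,.
\end{equation}
For $u=\nu=0$, consider the terms in eq.~(\ref{square}) that link a top-squark to a squark of the first two generations. For these, $C_{ij}=0$, and $\widehat P_{ij}$ is a product of $X_{33}$ and an entry of $\chi$, up to complex conjugation. In our units they satisfy $\sum|\widehat P_{ij}|^2=12|\chi|^2$. Since $\int_0^1W\,dx\ge\frac1{12}$, we find $3-\gamma\ge\half|\chi|^2$.

By parity, $\partial_\nu\gamma$ is $O(|\chi|)$ at $u=\nu=0$. Restoring $u$ and $\nu$ thus gives
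\[
3-\gamma\ge\half|\chi|^2-c_2\big(|u|+|u|^{1/2}|\chi|\big)\ge\tfrac14|\chi|^2-c_3|u|\,.
\]
Together with eq.~(\ref{ugap}), this shows that $3-\gamma\ge c_4\,\omega$ for $n=n_*$.

Now consider a maximum of $\gamma+\rho$. It has $\gamma\ge3-2\epsilon_0$, so by compactness it approaches ${\cal D}_*$ as $\epsilon_0\to0$. Choose the nearest $n_*$ that has the same first- and second-generation mass matrices as $n$. Apply eq.~(\ref{taylor}) to $\rho$, and also to $\gamma(n;\cdot)-\gamma(n_*;\cdot)$, whose norm is $O(|n-n_*|)$. This yields
\[
(\gamma+\rho)(n;u,\nu,\chi)-(\gamma+\rho)(n;0,0,0)\le-\big[c_4-c_5|n-n_*|-c_1\epsilon_0\big]\,\omega\,.
\]
The bracket is positive for small $\epsilon_0$, whereas the left-hand side is non-negative at a maximum. Hence $\omega=0$, which also forces $\nu=0$. \hfill$\Box$

\medskip
Thus, at any fixed order and for sufficiently weak couplings, the flavor mixing of the top-squarks and the splitting of their soft masses can be omitted from the search for the maximum. This lets us find the two-loop QCD correction to the general bound without a flavor-violating two-loop calculation. If $\rho=\alpha_s\rho_1+O(\alpha_s^2)$, the maxima approach ${\cal D}_*$ as $\alpha_s\to0$, and so
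\[
\max_{\cal D}(\gamma+\rho)=3+\alpha_s\max_{{\cal D}_*}\rho_1+o(\alpha_s)\,.
\]
On ${\cal D}_*$, the first two generations do not contribute at this order, and the known flavor-conserving result applies. For a gluino mass $M_3=M$ and real $X_{33}$, the two-loop term in $\lambda(M)$ is \cite{Bagnaschi}
\[
\frac{g_s^2y_t^4}{96\pi^4}\left[-12X_{33}-6X_{33}^2+14X_{33}^3+\half X_{33}^4-X_{33}^5\right].
\]
Here $y_t$ is the $\overline{\rm MS}$ coupling of the Standard Model, and the squark parameters are defined in the $\overline{\rm DR}$ scheme. The diagrams contain at most one gluino propagator, so a relative phase $\varphi$ between $X_{33}$ and $M_3$ multiplies the odd terms by $\cos\varphi$. On ${\cal D}_*$ the bracket is therefore $36\sqrt6\cos\varphi-18$. Retaining only the QCD corrections, we obtain for $|M_3|=M$
\begin{equation}\label{NLO}
\max_{\cal D}\,[\lambda(M)-\lambda_{\rm tree}]=\frac{9y_t^4}{8\pi^2}\left[1+\frac{2(2\sqrt6-1)}3\,\frac{\alpha_s}\pi+o(\alpha_s)\right],
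\end{equation}
where the maximum is taken over all flavor structures and phases in $\cal D$.

\section{Challenges for Higgs Mass Bounds}

Theorems 1 and 2 are exact statements about the one-loop potential in the Yukawa approximation. They omit the loop terms of relative order $m_Z^2/m_t^2$, some of which are kept in \cite{Haber}, and they omit higher loops. They are therefore no substitute for the multi-loop calculations \cite{threeloop,review} when a value of $m_h$ in GeV is wanted. Their gain over earlier bounds is that they cover the entire space of soft terms. Constraints from flavor physics and vacuum stability have not been imposed, and can only lower the maximum.

Theorem~3 accommodates the omitted terms in the matching condition, but only at sufficiently weak coupling. We have not estimated $\epsilon_0$, and so we have not proved that its conclusion holds at the measured values of the couplings. For strongly split spectra ($\sigma\to0$), $\rho$ contains large logarithms, and a tower of effective theories would be needed. A two-loop analogue of Lemma~2, valid for all mass ratios, would address both points.

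A second open problem is the optimal constant in eq.~(\ref{natural}), which lies between $0.97$ and $1.69$. The lower value would mean that degenerate, flavor-conserving top-squarks minimize the fine-tuning required for a given Higgs mass, just as they minimize the mass of the heaviest up-type squark.

\end{document}
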